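\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\GeoOpt}{GeoOpt}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Bounded densities in $CD(K,N)$ spaces by projection]
{Bounded densities and local Poincar\'e inequalities in $CD(K,N)$ spaces
by a nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rajala's theorem that a possibly branching $CD(K,N)$
space in the sense of Sturm has Wasserstein geodesics with bounded densities
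and supports a local Poincar\'e inequality. The density of a good midpoint is
found as the nearest point to a constant function in a closed convex subset of
$L^2$. One argument covers finite and infinite $N$, and for $N=\infty$ it gives
the optimal constant in the density bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sturm \cite{S2006I,S2006II} and Lott and Villani \cite{LV2009} expressed lower
bounds on Ricci curvature as convexity properties of entropies along optimal
transport. For nonbranching spaces these conditions were soon shown to give a
local Poincar\'e inequality \cite{LV2007,vR2008}. Rajala dispensed with the
nonbranching hypothesis, first for the definition of Lott and Villani
\cite{R2012a} and then for that of Sturm \cite{R2012b}. The purpose of this
paper is to give a simpler proof of the latter result,
\cite[Theorem 1.1]{R2012b}. We obtain it with a slightly smaller constant.
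Throughout, $K^-=\max\{-K,0\}$, and $\langle u\rangle_A$ is the mean of $u$
over $A$ with respect to $m$.

\begin{theorem}\label{thm:main}
Let $(X,d,m)$ be a $CD(K,N)$ space in the sense of Sturm, where $K\in\R$ and
$N\in(1,\infty)$. If $u\colon X\to\R$ is continuous and $g$ is an upper
gradient of $u$, then for all $x\in X$ and $r>0$
\[
 \frac1{m(B(x,r))}\int_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\,dm
 \le \frac{Cr}{m(B(x,2r))}\int_{B(x,2r)}g\,dm,
\]
where
\[
 C=2^{N+2}e^{\sqrt{(N-1)K^-}\,2r}
   \cosh\left(r\sqrt{\frac{K^-}{N-1}}\right)^{N-1}.
\]
For $K\ge0$ the constant is $2^{N+2}$.
\end{theorem}

Without a bound on the dimension the measure need not be doubling, and the
inequality is stated for integrals instead of means.

\begin{theorem}\label{thm:main2}
In a $CD(K,\infty)$ space in the sense of Sturm, with $u$, $g$, $x$ and $r$ as
above,
\[
 \int_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\,dm
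 \le 4re^{K^-r^2/2}\int_{B(x,2r)}g\,dm.
\]
\end{theorem}

As in \cite{R2012b}, both inequalities are quick consequences of an
interpolation theorem, which is where the difficulty lies. Set
\[
 P(N,K,D)=\begin{cases}
  e^{\sqrt{(N-1)K^-}\,D} & \text{if } N<\infty,\\
  e^{K^-D^2/8} & \text{if } N=\infty.
 \end{cases}
\]

\begin{theorem}\label{thm:goodgeodesic}
Let $(X,d,m)$ be a $CD(K,N)$ space in the sense of Sturm, where $K\in\R$ and
$N\in(1,\infty]$. Let $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ be probability
measures with $D=\diam(\spt\mu_0\cup\spt\mu_1)<\infty$. Then $\mu_0$ and
$\mu_1$ are joined by a Wasserstein geodesic $\Gamma_t=\rho_tm$ such that
\begin{equation}\label{eq:densitybound}
 \|\rho_t\|_\infty\le P(N,K,D)\max\{\|\rho_0\|_\infty,\|\rho_1\|_\infty\}
 \qquad\text{for all }t\in[0,1].
\end{equation}
\end{theorem}

For $N<\infty$ this is exactly \cite[Theorem 1.3]{R2012b}. For $N=\infty$,
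Theorems 1.2 and 1.3 of the arXiv text of \cite{R2012b} have the exponents
$K^-r^2/3$ and $K^-D^2/12$ in place of our $K^-r^2/2$ and $K^-D^2/8$. Those
values come from a slip in summing a geometric series, and the argument given
there yields $2K^-r^2/3$ and $K^-D^2/6$. Remark \ref{rmk:sharp} shows that our
coefficients $1/2$ and $1/8$ cannot be lowered. The measure contraction
property, a further result of \cite{R2012b}, is not treated here.

Let us compare the proofs. Following a suggestion of Sturm, Rajala builds the
geodesic from successive midpoints, and most of his work goes into finding one
midpoint with density at most a given threshold $C$. He minimizes the mass in
excess of $C$ among all midpoints. For this he proves that the excess is lower
semicontinuous and that minimizers exist, with a separate argument for
$N=\infty$, where the set of midpoints need not be compact. Among the
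minimizers he then nearly maximizes the measure of the set where the density
exceeds $C$, rules out absolutely continuous and singular excess in turn, and
finally lets $C$ decrease to its critical value
\cite[Sections 3.2--3.5]{R2012b}. The later constructions in branching spaces
that we know of, such as \cite{R2013,AGMR2015,CM2017,B2023} and recently
\cite{ANRV2026}, adapt this argument or rely on its conclusion.

We replace all of these steps by Proposition \ref{prop:midpoint}. The bound $C$
is imposed from the start, and in exchange some of the mass is allowed to have
no midpoint. The densities of such partial midpoints form a closed convex set
in $L^2$, whether or not $X$ is locally compact. One use of the projection
inequality shows that the element nearest to the constant $C$ has full mass.

The short steps surrounding this proposition are due to Rajala: the spreading
estimate and its use on a part of a transport plan, the dyadic iteration, and
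the median argument for the Poincar\'e inequality, which builds on
\cite{LV2007}. We prove all of them below. The ingredients of the new step also
have precedents elsewhere. Adding an isolated point to hold unassigned mass is
a device from partial transport \cite{CMc2010}. The proposition resembles
Hall's marriage theorem \cite{H1935}, and examining a level set of a quadratic
minimizer is familiar from Fujishige's work on polymatroids \cite{F1980}.

Section \ref{sec:definitions} fixes the notation and lists the standard facts
that we quote. Theorem \ref{thm:goodgeodesic} is proved in Section
\ref{sec:construction}, and Theorems \ref{thm:main} and \ref{thm:main2} in
Section \ref{sec:poincare}.

\section{Preliminaries}\label{sec:definitions}

The space $(X,d)$ is complete, separable and geodesic. The Borel measure $m$ is
locally finite and is positive on all balls, as the means in Theorem
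\ref{thm:main} require. We write $\Geo(X)$ for the set of constant speed
geodesics $\gamma\colon[0,1]\to X$ and put $e_t(\gamma)=\gamma_t$. The only
property of an upper gradient $g\colon X\to[0,\infty]$ of $u$ that we use is
that $g$ is Borel and
\[
 |u(\gamma_0)-u(\gamma_1)|\le d(\gamma_0,\gamma_1)\int_0^1g(\gamma_t)\,dt
 \qquad\text{for all }\gamma\in\Geo(X).
\]
In any metric space, $z$ is called a midpoint of $x$ and $y$ if
$d(x,z)=d(z,y)=d(x,y)/2$.

\subsection{Optimal mass transportation}

Let $\cP_2(X)$ be the set of Borel probability measures with finite second
moment. The cost of a measure $\sigma$ on $X\times X$ is
$\int d(x,y)^2\,d\sigma$, and $W_2^2(\mu_0,\mu_1)$ is the least cost of a
coupling of $\mu_0$ and $\mu_1$. Couplings attaining it exist and are called
optimal. The space $(\cP_2(X),W_2)$ is complete, and convergence in it implies
weak convergence. Let $\GeoOpt(\mu_0,\mu_1)$ be the set of probability measures
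$\pi$ on $\Geo(X)$ such that $(e_0,e_1)_\#\pi$ is an optimal coupling of
$\mu_0$ and $\mu_1$. The geodesics from $\mu_0$ to $\mu_1$ in $\cP_2(X)$ are
exactly the curves $t\mapsto(e_t)_\#\pi$ with $\pi\in\GeoOpt(\mu_0,\mu_1)$. For
these facts and for the gluing of couplings see \cite{AG2013,L2007}.

If a measure $\omega$ is finite on bounded sets, the inequality $\nu\le\omega$
can be tested on nonnegative bounded continuous functions with bounded support.
It is therefore preserved under weak limits of $\nu$.

For $\mu_0$ and $\mu_1$ with bounded supports, we denote by $\ell(\mu_0,\mu_1)$
the least $L$ such that \emph{every} optimal coupling of $\mu_0$ and $\mu_1$ is
concentrated on $\{d(x,y)\le L\}$.

\subsection{Ricci curvature lower bounds}

We need only the following part of Sturm's condition $CD(K,N)$. For any
probability measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ with bounded supports
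there is $\pi\in\GeoOpt(\mu_0,\mu_1)$ whose midpoint
$\nu=(e_{1/2})_\#\pi=\rho m+\nu^s$, $\nu^s\perp m$, satisfies
\begin{equation}\label{eq:CD}
 \int_X\rho^{1-\frac1N}\,dm\ge\int\beta(d(\gamma_0,\gamma_1))^{\frac1N}\,
 \frac{\rho_0(\gamma_0)^{-\frac1N}+\rho_1(\gamma_1)^{-\frac1N}}2\,d\pi(\gamma)
\end{equation}
if $N<\infty$, and
\begin{equation}\label{eq:CD2}
 \Ent(\nu)\le\frac{\Ent(\mu_0)+\Ent(\mu_1)}2-\frac K8W_2^2(\mu_0,\mu_1)
\end{equation}
if $N=\infty$. Here $\Ent(\nu)=\int\rho\log\rho\,dm$ if $\nu^s=0$, and
$\Ent(\nu)=\infty$ otherwise. In terms of the nondecreasing function
\[
 c(L)=\begin{cases}
  \cosh\Big(\frac L2\sqrt{\frac{K^-}{N-1}}\Big)^{N-1} & \text{if } N<\infty,\\
  e^{K^-L^2/8} & \text{if } N=\infty,
 \end{cases}
\]
the distortion coefficient in \eqref{eq:CD} is $\beta=1/c$ when $K\le0$, and it
satisfies $\beta\ge1=1/c$ when $K>0$.

We also quote Sturm's volume growth estimates, \cite[Theorem 4.24]{S2006I} and
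\cite[Theorem 2.3]{S2006II}. They show that in a $CD(K,N)$ space with
$N\le\infty$ bounded sets have finite measure. For $N<\infty$ the second of
them, the Bishop--Gromov inequality, gives
\begin{equation}\label{eq:doubling}
 \frac{m(B(x,2r))}{m(B(x,r))}
 \le\frac{2\int_0^{r}s(2t)^{N-1}\,dt}{\int_0^{r}s(t)^{N-1}\,dt}
 \le2^N\cosh\left(r\sqrt{\frac{K^-}{N-1}}\right)^{N-1},
\end{equation}
where $s(t)=\sinh(t\sqrt{K^-/(N-1)})$ if $K<0$ and $s(t)=t$ if $K\ge0$.

\section{Construction of geodesics with bounded density}\label{sec:construction}

In this section $(X,d,m)$ is a $CD(K,N)$ space with $N\in(1,\infty]$. The idea
is as follows. Assign midpoints to a part of the mass without exceeding the
density $C$, and let $A$ be the set where this capacity is used up. If some
mass is unassigned, then together with the mass assigned to $A$ it amounts to
more than $Cm(A)$. The curvature-dimension condition reroutes all this mass so
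that some of it lands outside $A$, where there is still room. Moving a little
towards the rerouted plan brings the density closer to $C$ in $L^2$, because
the gain outside $A$ is of first order and the loss on $A$ is of second order.

\subsection{Spreading of mass}

Curvature enters the construction through the following form of
\cite[Proposition 3.1]{R2012b}.

\begin{lemma}\label{lma:spreading}
Let $\mu_0\le M_0m$ and $\mu_1\le M_1m$ be probability measures with bounded
supports, and let $\pi$ and $\rho$ be as in \eqref{eq:CD} or \eqref{eq:CD2}. If
$d(\gamma_0,\gamma_1)\le L$ for $\pi$-almost every $\gamma$, then
\[
 m(\{\rho>0\})\ge\frac1C,\qquad\text{where }C=c(L)\sqrt{M_0M_1}.
\]
\end{lemma}

\begin{proof}
For $N<\infty$, H\"older's inequality, \eqref{eq:CD} and the inequality of
arithmetic and geometric means give
\[
 m(\{\rho>0\})^{\frac1N}\ge\int_X\rho^{1-\frac1N}\,dm
 \ge c(L)^{-\frac1N}\frac{M_0^{-1/N}+M_1^{-1/N}}2\ge C^{-\frac1N}.
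\]
For $N=\infty$ we have $\Ent(\mu_i)\le\log M_i$, so $\Ent(\nu)\le\log C$ by
\eqref{eq:CD2}. Hence $\nu=\rho m$, and Jensen's inequality gives
$-\log m(\{\rho>0\})\le\Ent(\nu)\le\log C$.
\end{proof}

\subsection{A good midpoint as a nearest point}

\begin{proposition}\label{prop:midpoint}
Let $\mu_0\le M_0m$ and $\mu_1\le M_1m$ be probability measures with bounded
supports and $\ell(\mu_0,\mu_1)\le L$. Then they have a midpoint
$\nu\in\cP_2(X)$ with bounded support such that
\[
 \nu\le Cm,\qquad\text{where }C=c(L)\sqrt{M_0M_1}.
\]
\end{proposition}

\begin{proof}
Take a closed ball $Y$ containing all midpoints of all pairs in
$\spt\mu_0\times\spt\mu_1$, and add to it an isolated point $*$, which stands
for ``no midpoint assigned''. Let $Z$ be the closed subset of
$\spt\mu_0\times\spt\mu_1\times(Y\cup\{*\})$ formed by the triples $(x,y,z)$ in
which $z$ is either $*$ or a midpoint of $x$ and $y$. Let $\Lambda$ be the set
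of probability measures $\lambda$ on $Z$ such that
\begin{itemize}
 \item[(a)] the $(x,y)$-marginal of $\lambda$ is an optimal coupling of $\mu_0$
 and $\mu_1$;
 \item[(b)] the $z$-marginal of $\lambda$ is at most $Cm|_Y+\delta_*$.
\end{itemize}
Write $f_\lambda\colon Y\to[0,C]$ for the density of the $z$-marginal on $Y$.

The set $\Lambda$ is convex, and it is nonempty because we may take $z\equiv*$.
It is weakly closed, since $d(x,y)^2$ is bounded and continuous on $Z$. It is
tight, since each of the three marginals is dominated by a fixed finite
measure. By Prokhorov's theorem $\Lambda$ is weakly compact. It follows that
the convex set $\{f_\lambda:\lambda\in\Lambda\}$ is closed in $L^2(Y,m)$: if
$f_{\lambda_n}\to f$ in $L^2$, then $f=f_\lambda$ for any weak limit point
$\lambda$ of $(\lambda_n)$. Let $f=f_\lambda$ be the point of this set nearest
to the constant function $C$. It satisfies the projection inequality
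\begin{equation}\label{eq:projection}
 \int_Y(C-f)(f_{\lambda'}-f)\,dm\le0\qquad\text{for all }\lambda'\in\Lambda.
\end{equation}

It suffices to prove that $\lambda(\{z=*\})=0$. Indeed, $\nu=fm|_Y$ is then a
probability measure, and the $(x,z)$- and $(z,y)$-marginals of $\lambda$ show
that $W_2(\mu_0,\nu)$ and $W_2(\nu,\mu_1)$ are at most $W_2(\mu_0,\mu_1)/2$. By
the triangle inequality $\nu$ is a midpoint.

Suppose that $\lambda(\{z=*\})>0$. Put $A=\{f=C\}$ and
$S=\{(x,y,z)\in Z:z\in A\cup\{*\}\}$, so that
\[
 a:=\lambda(S)=Cm(A)+\lambda(\{z=*\})>Cm(A).
\]
The $x$- and $y$-marginals of $a^{-1}\lambda|_S$ are probability measures
bounded by $(M_0/a)m$ and $(M_1/a)m$. Join them by a plan $\pi$ satisfying
\eqref{eq:CD} or \eqref{eq:CD2}, and let $\eta=a\,(e_0,e_1,e_{1/2})_\#\pi$.
This measure on $Z$ has the same $x$-marginal and the same $y$-marginal as
$\lambda|_S$, and $\int d(x,y)^2\,d\eta\le\int_Sd(x,y)^2\,d\lambda$. Thus
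$\lambda|_{Z\setminus S}+\eta$ satisfies (a). In particular $d(x,y)\le L$ holds
$\eta$-almost everywhere, and Lemma \ref{lma:spreading} applies to $\pi$. If
$h$ is the density of the absolutely continuous part of the $z$-marginal of
$\eta$, we get
\[
 m(\{h>0\})\ge a/C>m(A).
\]
Hence the function $k=\min\{h,C-f\}$ on $Y$, which vanishes on $A$, is positive
on a subset of $Y\setminus A$ of positive measure.

The measure $km|_Y$ is dominated by the $z$-marginal of $\eta$. Let
$\theta\colon Y\to[0,1]$ be its density with respect to that marginal. We keep
the fraction $\theta(z)$ of $\eta$ and erase the midpoints of the rest by the
map $E(x,y,z)=(x,y,*)$:
\[
 \lambda'=\lambda|_{Z\setminus S}+\theta(z)\eta
          +E_\#\big((1-\theta(z))\eta\big).
\]
Erasing does not affect (a), and $f_{\lambda'}=f\chi_{Y\setminus A}+k\le C$.
So $\lambda'\in\Lambda$. Since $C-f$ vanishes on $A$,
\[
 \int_Y(C-f)(f_{\lambda'}-f)\,dm=\int_{Y\setminus A}(C-f)k\,dm>0,
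\]
which contradicts \eqref{eq:projection}.
\end{proof}

\subsection{From midpoints to a geodesic}

To iterate the proposition we need to know that transport distances are halved
at each step; compare \cite[Section 2]{R2013}.

\begin{lemma}\label{lma:halving}
If $\nu$ is a midpoint of $\mu_0$ and $\mu_1$, and all three have bounded
supports, then $\ell(\mu_0,\nu)$ and $\ell(\nu,\mu_1)$ are at most
$\ell(\mu_0,\mu_1)/2$.
\end{lemma}

\begin{proof}
Glue any optimal coupling of $\mu_0$ and $\nu$, in the variables $(x,z)$, to
any optimal coupling of $\nu$ and $\mu_1$, in the variables $(z,y)$. The
resulting measure $\lambda$ satisfies
\[
 W_2^2(\mu_0,\mu_1)\le\int d(x,y)^2\,d\lambda
 \le\int\big(2d(x,z)^2+2d(z,y)^2\big)\,d\lambda=W_2^2(\mu_0,\mu_1).
\]
Equality in the first step says that the $(x,y)$-marginal is optimal, so
$d(x,y)\le\ell(\mu_0,\mu_1)$ almost everywhere. Equality in the second says
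that $d(x,z)=d(z,y)=d(x,y)/2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:goodgeodesic}]
Assume first that $\rho_0$ and $\rho_1$ are bounded. Starting from
$\Gamma_0=\mu_0$ and $\Gamma_1=\mu_1$, we define $\Gamma_t=\rho_tm$ for dyadic
$t$ by induction: if $s<t$ are consecutive multiples of $2^{-n}$, then
$\Gamma_{(s+t)/2}$ is the midpoint of $\Gamma_s$ and $\Gamma_t$ provided by
Proposition \ref{prop:midpoint} with $L=(t-s)D$. Lemma \ref{lma:halving}
guarantees that $\ell(\Gamma_s,\Gamma_t)\le(t-s)D$ at every stage. For such $s$
and $t$ the function $b(t)=\log\|\rho_t\|_\infty$ satisfies
\begin{equation}\label{eq:recursion}
 b\Big(\frac{s+t}2\Big)\le\frac{b(s)+b(t)}2+\log c((t-s)D).
\end{equation}
If $N<\infty$, then $\log c(L)\le\sqrt{(N-1)K^-}\,L/2$, so for all dyadic $t$
\[
 b(t)-\max\{b(0),b(1)\}\le\sum_{n=0}^\infty\log c(2^{-n}D)
 \le\sqrt{(N-1)K^-}\,D.
\]
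If $N=\infty$, the function $q(t)=K^-D^2t(1-t)/2$ satisfies
\eqref{eq:recursion} with equality, so by induction
\[
 b(t)-\max\{b(0),b(1)\}\le q(t)\le K^-D^2/8.
\]
This proves \eqref{eq:densitybound} at dyadic times. Consecutive measures at
level $n$ are at distance $2^{-n}W_2(\mu_0,\mu_1)$, so the triangle inequality
forces $W_2(\Gamma_s,\Gamma_t)=|s-t|W_2(\mu_0,\mu_1)$ for all dyadic $s$ and
$t$. By completeness $\Gamma$ extends to a geodesic, and the bound extends to
all $t$ because it is preserved under weak limits.

If $\rho_0$ or $\rho_1$ is unbounded, only absolute continuity is claimed.
Split an optimal coupling into its restrictions to the sets
$\{j-1\le\max\{\rho_0(x),\rho_1(y)\}<j\}$, $j\ge1$, and let $a_j$ be their
masses. When $a_j>0$, the normalized marginals of the $j$th piece have bounded
densities, so they are joined by an optimal plan $\pi_j$ with
$(e_t)_\#\pi_j\ll m$ for all $t$. The plan $\pi=\sum_ja_j\pi_j$ costs no more
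than the original coupling. Hence $\pi\in\GeoOpt(\mu_0,\mu_1)$, and we take
$\Gamma_t=(e_t)_\#\pi$.
\end{proof}

\section{Local Poincar\'e inequalities from the density bound}\label{sec:poincare}

Following \cite{R2012a,R2012b}, we transport the half of a ball where $u$ is
large to the half where it is small.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
Write $B=B(x,r)$ and $P=P(N,K,2r)$. We may assume that $g$ is integrable on
$B(x,2r)$. Let $M$ be a median of $u$ on $B$, so that $B\cap\{u>M\}$ and
$B\cap\{u<M\}$ both have measure at most $m(B)/2$. Let $w\colon B\to[0,1]$
equal $1$ on the first set, $0$ on the second, and a constant on
$B\cap\{u=M\}$ chosen so that $\int_Bw\,dm=m(B)/2$. Theorem
\ref{thm:goodgeodesic}, applied to
\[
 \mu_0=\frac{2w}{m(B)}\,m|_B\qquad\text{and}\qquad
 \mu_1=\frac{2(1-w)}{m(B)}\,m|_B,
\]
gives $\pi\in\GeoOpt(\mu_0,\mu_1)$ with $(e_t)_\#\pi\le\frac{2P}{m(B)}m$ for
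all $t$.

For $\pi$-almost every $\gamma$ we have $u(\gamma_0)\ge M\ge u(\gamma_1)$, and
both endpoints lie in $B$. Such a geodesic has length at most $2r$. Each of its
points is within $r$ of an endpoint, so it stays in $B(x,2r)$. Therefore
\begin{align*}
 \frac2{m(B)}\int_B|u-M|\,dm
 &=\int\big(u(\gamma_0)-u(\gamma_1)\big)\,d\pi(\gamma)\\
 &\le2r\int_0^1\!\!\int g(\gamma_t)\,d\pi(\gamma)\,dt
 \le\frac{4rP}{m(B)}\int_{B(x,2r)}g\,dm.
\end{align*}
In particular $u$ is integrable on $B$, and
\[
 \int_B|u-\langle u\rangle_B|\,dm\le2\int_B|u-M|\,dm
 \le4rP\int_{B(x,2r)}g\,dm.
\]
For $N=\infty$ this is Theorem \ref{thm:main2}. For $N<\infty$, dividing by
$m(B)$ and using \eqref{eq:doubling} gives Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The exponents for $N=\infty$ are optimal. Let $X=[-r,r]$ with $r\ge1$ and
$dm=e^{x^2/2}dx$. Then $\Ent(\mu)$ is the entropy relative to Lebesgue measure,
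which is convex along Wasserstein geodesics \cite{M1997}, minus
$\frac12\int x^2\,d\mu$. So $X$ is a $CD(-1,\infty)$ space.

Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m$ to
$[-r,-r+\epsilon]$ and $[r-\epsilon,r]$, so that $D=2r$. Every midpoint is
concentrated on $[-\epsilon/2,\epsilon/2]$. The constant in
\eqref{eq:densitybound} must therefore be at least
\[
 \lim_{\epsilon\to0}\frac{m([r-\epsilon,r])}{m([-\epsilon/2,\epsilon/2])}
 =e^{r^2/2}=e^{D^2/8}.
\]

Next take $u(x)=\max\{-1,\min\{1,x/\epsilon\}\}$ and
$g=\epsilon^{-1}\chi_{[-\epsilon,\epsilon]}$ on the ball $B(0,r)$. The mean of
$u$ is zero. As $\epsilon\to0$ we have $\int g\,dm\to2$, while
$\int|u|\,dm\to m(X)\ge2e^{(r-1)^2/2}$. Letting $r\to\infty$ shows that the
factor $4re^{K^-r^2/2}$ in Theorem \ref{thm:main2} cannot be replaced by
$C_0re^{\kappa K^-r^2}$ for any constants $C_0$ and $\kappa<1/2$.
\end{remark}

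\end{document}
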